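\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\II}{I\!I}
\newcommand{\Ep}{\mathrm{Ep}}
\newcommand{\re}{\mathrm{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Asymptotically Poincar\'e surfaces and the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quinn proved that the conformal classes of the first and second fundamental forms of an asymptotically Poincar\'e family of surfaces converge to the conformal structure at infinity, and he computed the tangent vectors to these two paths in Teichm\"uller space.
We give a short proof of this theorem by writing an Epstein surface as the average of two null vectors in Minkowski space.
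The proof starts from the definition of the Epstein map and needs only $C^2$ convergence of the rescaled metrics at infinity.
We also recover the applications to surfaces of constant Gaussian and mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

A construction of Epstein \cite{epstein1984} turns a conformal metric $\sigma$ on the surface at infinity $X$ of an end of a quasi-Fuchsian manifold $M$ into a map $\Ep_\sigma : X \to M$, called an \textit{Epstein surface}.
Quinn in \cite{quinn2020} studies families of such surfaces whose metrics satisfy $f(\epsilon)\sigma(\epsilon) \to h$, where $h$ is the hyperbolic metric of $X$ and $f$ is a scaling function with a simple zero at $0$.
He calls these families \textit{asymptotically Poincar\'e} (see Definition \ref{asym-def}).
Our purpose is to give a simpler proof of his main theorem.

\begin{thm}[{\cite[Theorems 1.1 and 4.6]{quinn2020}}]
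\label{main-intro}
Let $S_\epsilon$ be an asymptotically Poincar\'e family with scaling function $f$ and fundamental forms $I_\epsilon$ and $\II_\epsilon$, and let $\phi$ be the holomorphic quadratic differential at infinity.
Then $[I_\epsilon] \to [h]$ and $[\II_\epsilon] \to [h]$ in Teichm\"uller space as $\epsilon \to 0$.
Both paths are differentiable at $\epsilon = 0$, with
\[
\dot{[I_\epsilon]} = 4f'(0)\, \re(\phi) \quad \text{ and } \quad \dot{[\II_\epsilon]} = 0.
\]
\end{thm}

As in \cite{quinn2020}, normal vectors point toward $X$, and $[\II_\epsilon]$ stands for the class of the metric $-\II_\epsilon$.

The idea is as follows.
A conformal metric $\gamma$ determines two maps $\xi$ and $\nu$ into the light cone of Minkowski space.
Up to a constant factor, the Epstein surface of $\gamma/t$ is $\xi + t\nu$ and its normal is $\xi - t\nu$.
So the first fundamental form is the square of a sum, and its cross term contains the Schwarzian derivative.
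The second fundamental form is a difference of squares, and it has no cross term.
This accounts for both tangent vectors.

Quinn's proof starts from formulas of Dumas \cite{dumas2017} for $I$ and $\II$ in terms of the curvature and Schwarzian tensor of $\sigma$.
It differentiates them along the path $f\sigma$ in Sobolev spaces of metrics, returns to the smooth topology, and projects the result using the decomposition of symmetric tensors in \cite{fischer-marsden1975}.
We need none of these steps.
In particular we never differentiate $f\sigma$ in $\epsilon$, so the theorem holds under weaker hypotheses (Theorem \ref{main-result}).
The one analytic fact we quote is that the class of a metric in Teichm\"uller space depends differentiably on the metric.

The identities behind the proof are known in other forms.
Proposition \ref{forms} can be extracted from Dumas's formulas, or from the theory of fundamental forms at infinity developed by Krasnov and Schlenker \cite{krasnov-schlenker2008, schlenker2017} and by Bridgeman and Bromberg \cite{bridgeman-bromberg2024}.
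Schlenker \cite{schlenker2002, schlenker2017} describes Epstein surfaces by duality with surfaces in the light cone, and Labourie, Toulisse, and Wang \cite{ltw2026} use isotropic surfaces in the anti-de Sitter setting.
Reading off the Schwarzian from the second derivative of a light cone lift is a device we take from Burstall, Pedit, and Pinkall \cite{bpp2002}.
What we contribute is the direct route from these ideas to Theorem \ref{main-intro}, which does not rely on any of the results just mentioned.

The proof is complete at the end of Section \ref{asym-section}.
Section \ref{applications} shows that the weaker hypotheses also shorten Quinn's two applications, the first of which settles a conjecture of Labourie \cite{labourie1992}.

\section{Preliminaries}

\subsection{Quasi-Fuchsian Manifolds}

Write $M = \H^3/\Gamma$ and $X = \Omega/\Gamma$, where $\Omega$ is a component of the domain of discontinuity of $\Gamma$.
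After a conjugation we may assume $\Omega \subset \C$.
We identify tensors on $X$ with $\Gamma$-invariant tensors on $\Omega$.
The surface $X$ is compact, so uniform convergence on $X$ can be checked in the coordinate $z$ on a compact subset of $\Omega$.

\subsection{The Schwarzian Derivative}

Let $F$ be a Riemann map from $\Omega$ to the upper half-plane.
The holomorphic quadratic differential at infinity is $\phi = \mathcal{S}(F)\,dz^2$, where $\mathcal{S}(F) = (F''/F')' - \frac{1}{2}(F''/F')^2$.
The hyperbolic metric is $h = |dz|^2/u^2$ with $u = \mathrm{Im}(F)/|F'|$.
The following relation between them is classical.

\begin{lem}
\label{hill}
If $h = |dz|^2/u^2$, then $\phi = -2(u_{zz}/u)\, dz^2$.
\end{lem}

\begin{proof}
Let $w = (F')^{-1/2}$.
From $w' = -\frac{1}{2}(F''/F')w$ we get $w'' = -\frac{1}{2}\mathcal{S}(F)w$ and $(Fw)'' = Fw''$.
Thus $w$ and $Fw$ both solve $y_{zz} = -\frac{1}{2}\mathcal{S}(F)y$.
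So does $u = \mathrm{Im}(Fw\,\bar{w})$, since it is a combination of $Fw$ and $w$ with antiholomorphic coefficients.
\end{proof}

\subsection{Teichm\"uller Space}

For a real symmetric tensor $g = q\,dz^2 + b\,|dz|^2 + \bar{q}\,d\bar{z}^2$, write $g^{2,0} = q\,dz^2$ and $g^{1,1} = b\,|dz|^2$.
Then $q = g(\partial_z,\partial_z)$ and $g = g^{1,1} + 2\,\re(g^{2,0})$.

The projection $\pi(g) = [g]$ from continuous Riemannian metrics, with the uniform norm, to the Teichm\"uller space $\mathcal{T}(X)$ is differentiable.
Indeed, the Beltrami coefficient $2\bar{q}/(b + \sqrt{b^2 - 4|q|^2})$ of $g$ is a smooth pointwise function of $g$, and the projection from the unit ball of $L^\infty$ Beltrami differentials to $\mathcal{T}(X)$ is holomorphic (see \cite[Chapter V]{lehto1987}).
For a holomorphic quadratic differential $\psi$, we follow \cite{tromba1992, quinn2020} in writing $\re(\psi)$ for the tangent vector $d\pi_h(\re(\psi))$.

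\begin{lem}
\label{tangent}
Let $g_\epsilon$ be continuous symmetric tensors on $X$ and let $\psi$ be a holomorphic quadratic differential.
Suppose $g_\epsilon \to h$ and $g_\epsilon^{2,0}/\epsilon \to \psi$ uniformly as $\epsilon \to 0$.
Then $g_\epsilon$ is a metric for small $\epsilon$, we have $[g_\epsilon] \to [h]$, and $\dot{[g_\epsilon]} = 2\,\re(\psi)$.
\end{lem}

\begin{proof}
Positivity follows from $g_\epsilon \to h$.
Multiplying $g_\epsilon$ by the function $h/g_\epsilon^{1,1}$, which tends uniformly to $1$, gives a conformally equivalent metric of the form $h + 2\epsilon\,\re(\psi) + o(\epsilon)$.
Now apply $\pi$.
\end{proof}

\section{Epstein Surfaces}

\subsection{Conformal Metrics and the Visual Metric}

Let $\H^3$ be the future sheet of $\langle p,p \rangle = -1$ in Minkowski space $\R^{3,1}$.
Stereographic projection identifies $z \in \C \subset \CP^1$ with the ray through the null vector
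\[
\ell(z) = \left( \re\, z,\ \mathrm{Im}\, z,\ \tfrac{1}{2}(|z|^2 - 1),\ \tfrac{1}{2}(|z|^2 + 1) \right).
\]
By inspection,
\[
\langle d\ell, d\ell \rangle = |dz|^2 \quad \text{ and } \quad \ell_{zz} = 0.
\]
Since $\ell$ is orthogonal to itself and to $d\ell$, for any positive function $u$ the map $\xi = \ell/u$ satisfies $\langle d\xi, d\xi \rangle = |dz|^2/u^2$.
Each conformal metric on $\Omega$ is therefore induced by exactly one such $\xi$, which we call its \textit{lift}.
By uniqueness, the lift of a $\Gamma$-invariant metric is $\Gamma$-equivariant.

The geodesic leaving $p \in \H^3$ with unit velocity $v$ ends at the ray through $p + v$.
So the unit vector at $p$ that points to $z$ is $v(z) = \ell(z)/u_p(z) - p$, where $u_p = -\langle p, \ell \rangle$.
The \textit{visual metric} from $p$ is $V_p = \langle dv, dv \rangle = |dz|^2/u_p^2$.

\subsection{The Epstein Map}

Let $\sigma = |dz|^2/u^2$ be a smooth conformal metric with lift $\xi$.
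By definition, $\Ep_\sigma(z)$ is the point $p$ for which $V_p$ and $\sigma$ agree to first order at $z$.\footnote{In the upper half-space model, the point $p = (\zeta,y)$ has $u_p = (|z-\zeta|^2 + y^2)/2y$. Matching its $1$-jet with that of $u = e^{-\eta}$ gives $p = (z,0) + 2(2\eta_{\bar{z}}, e^\eta)/(e^{2\eta} + 4|\eta_z|^2)$, which is the expression for the Epstein map in \cite{quinn2020}.}
Since $u_p/u = -\langle p, \xi \rangle$, this means
\begin{equation}
\label{epstein-def}
\langle p, \xi \rangle = -1 \quad \text{ and } \quad \langle p, d\xi \rangle = 0.
\end{equation}
The unit vector at $p$ pointing to $z$ is $n = \xi - p$.
It is normal to the surface because $\langle \xi, dp \rangle = -\langle d\xi, p \rangle = 0$.
The fundamental forms are the quadratic forms
\[
I(\sigma) = \langle dp, dp \rangle \quad \text{ and } \quad \II(\sigma) = -\langle dp, dn \rangle.
\]

\subsection{Geometry of Epstein Surfaces}

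Let $\gamma$ be a smooth conformal metric on $X$ with lift $\xi$.
At each point the image of $d\xi$ is a spacelike plane.
Its orthogonal complement is a Lorentzian plane containing $\xi$, and so it contains a unique null vector $\nu$ with $\langle \xi, \nu \rangle = -2$.
The map $\nu$ is $\Gamma$-equivariant, and $\nu(z)$ is a smooth function of the $1$-jet of $\gamma$ at $z$.
Hence the quadratic forms
\[
P(\gamma) = \langle d\xi, d\nu \rangle \quad \text{ and } \quad Q(\gamma) = \langle d\nu, d\nu \rangle
\]
descend to $X$ and depend continuously on the $2$-jet of $\gamma$.

\begin{prop}
\label{forms}
For every constant $t > 0$,
\[
4t\, I(\gamma/t) = \gamma + 2t P(\gamma) + t^2 Q(\gamma)
\quad \text{ and } \quad
-4t\, \II(\gamma/t) = \gamma - t^2 Q(\gamma).
\]
Moreover, $P(h)^{2,0} = \phi$.
\end{prop}

\begin{proof}
The lift of $\gamma/t$ is $\xi/\sqrt{t}$.
For this metric, (\ref{epstein-def}) says that $p$ lies in the span of $\xi$ and $\nu$ and that $\langle p, \xi \rangle = -\sqrt{t}$.
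Together with $\langle p,p \rangle = -1$ and $n = \xi/\sqrt{t} - p$, this gives
\begin{equation}
\label{null-sum}
p = \frac{\xi + t\nu}{2\sqrt{t}} \quad \text{ and } \quad n = \frac{\xi - t\nu}{2\sqrt{t}}.
\end{equation}
Expanding $\langle dp, dp \rangle$ and $\langle dp, dn \rangle$ yields the two formulas.

Now take $\gamma = h = |dz|^2/u^2$.
Pair the identity $0 = \ell_{zz} = u_{zz}\xi + 2u_z \xi_z + u\xi_{zz}$ with $\nu$ to get $\langle \xi_{zz}, \nu \rangle = 2u_{zz}/u$.
Differentiating $\langle \xi_z, \nu \rangle = 0$ then gives $\langle \xi_z, \nu_z \rangle = -2u_{zz}/u$.
By Lemma \ref{hill}, $P(h)^{2,0} = \phi$.
\end{proof}

\section{Asymptotically Poincar\'e Families of Surfaces}
\label{asym-section}

\begin{defn}[\cite{quinn2020}]
\label{asym-def}
A family of embedded Epstein surfaces $S_\epsilon = \Ep_{\sigma(\epsilon)}(X)$, for $\epsilon \in (0,1)$, is asymptotically Poincar\'e if there is a smooth function $f : [0,1) \to [0,\infty)$, with a simple zero at $0$, such that $f\sigma$ extends to a differentiable path of metrics on $[0,1)$, in the $C^\infty$ topology, whose value at $0$ is $h$.
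\end{defn}

Such a family satisfies the hypotheses of the next theorem with $a = f'(0) > 0$, so Theorem \ref{main-intro} is a special case.

\begin{thm}
\label{main-result}
Let $\sigma(\epsilon)$ be smooth conformal metrics on $X$ and let $f(\epsilon)$ be positive numbers.
Suppose that $f(\epsilon)/\epsilon \to a \in \R$ and that $f(\epsilon)\sigma(\epsilon) \to h$ in $C^2$ as $\epsilon \to 0$.
Then $I_\epsilon = I(\sigma(\epsilon))$ and $-\II_\epsilon = -\II(\sigma(\epsilon))$ are Riemannian metrics for small $\epsilon$, their classes converge to $[h]$, and
\[
\dot{[I_\epsilon]} = 4a\, \re(\phi) \quad \text{ and } \quad \dot{[\II_\epsilon]} = 0.
\]
\end{thm}

\begin{proof}
Put $\gamma = f\sigma$.
Since $\gamma \to h$ in $C^2$, we have $P(\gamma) \to P(h)$ and $Q(\gamma) \to Q(h)$ uniformly.
By Proposition \ref{forms} with $t = f(\epsilon)$, both $4f I_\epsilon$ and $-4f \II_\epsilon$ tend uniformly to $h$.
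Because $\gamma^{2,0} = 0$, the same proposition gives the uniform limits
\begin{align*}
\frac{(4f I_\epsilon)^{2,0}}{\epsilon} &= \frac{2f}{\epsilon} P(\gamma)^{2,0} + \frac{f^2}{\epsilon} Q(\gamma)^{2,0} \longrightarrow 2a\phi, \\
\frac{(-4f \II_\epsilon)^{2,0}}{\epsilon} &= -\frac{f^2}{\epsilon} Q(\gamma)^{2,0} \longrightarrow 0.
\end{align*}
Lemma \ref{tangent} finishes the proof.
\end{proof}

Under Definition \ref{asym-def}, every limit above and in Lemma \ref{tangent} holds in $C^\infty$.
The proof can therefore be read equally well in the Riemannian model of $\mathcal{T}(X)$ used in \cite{quinn2020}.

\section{Surfaces of Constant Gaussian or Mean Curvature}
\label{applications}

Quinn constructs these two families of surfaces by separate applications of the Implicit Function Theorem, and then proves that each is a differentiable path in the $C^\infty$ topology.
We follow his method.
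However, one equation covers both families, and Theorem \ref{main-result} makes the second step unnecessary.

\begin{thm}[{cf.\ \cite[Theorems 1.2 and 1.3]{quinn2020}}]
\label{constant-curvature}
For $k < 0$ near zero there is a family of immersed Epstein surfaces of Gaussian curvature $k$, and a family of mean curvature $-\sqrt{1+k}$, each with the following property.
As $k \to 0$ the classes $[I_k]$ and $[\II_k]$ converge to $[h]$, and their derivatives in $k$ at $0$ are
\[
\dot{[I_k]} = -\re(\phi) \quad \text{ and } \quad \dot{[\II_k]} = 0.
\]
\end{thm}

\begin{proof}
Let $\gamma$ be a conformal metric.
The image of $d\nu$ is orthogonal to $\xi$ and $\nu$, so $d\nu = d\xi \circ A$ for an endomorphism $A$ of $TX$.
Let $T = \mathrm{tr}\, A$ and $D = \det A$.
The second fundamental form of $\xi$ in $\R^{3,1}$ is $\frac{1}{2}(\gamma\, \nu + P(\gamma)\, \xi)$, as one sees by pairing with $\xi$ and $\nu$.
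The Gauss equation then gives $T = -2K(\gamma)$, where $K$ is the Gaussian curvature.
By (\ref{null-sum}), if $1 + tA$ is invertible then the Epstein surface of $\gamma/t$ is immersed, with $I^{-1}\II = -(1+tA)^{-1}(1-tA)$.
Its Gaussian curvature $-1 + \det(I^{-1}\II)$ and its mean curvature are
\begin{equation}
\label{curvatures}
\frac{-2tT}{1 + tT + t^2 D} \quad \text{ and } \quad -\frac{1 - t^2 D}{1 + tT + t^2 D}.
\end{equation}

Consider the equation $T = 2(1 + sD)$, that is, $K(\gamma) + 1 + sD = 0$, for $\gamma = e^{2\lambda}h$.
The left side of the latter is a smooth map $\R \times C^{2,\alpha}(X) \to C^{0,\alpha}(X)$ of $(s,\lambda)$.
It vanishes at $(0,0)$, where its derivative in $\lambda$ is the invertible operator $2 - \Delta_h$.
The Implicit Function Theorem gives solutions $\gamma_s$ for small $s$, with $\gamma_s \to h$ in $C^{2,\alpha}$.
For small $s$ the equation is elliptic at $\gamma_s$, so each $\gamma_s$ is smooth \cite[Lemma 17.16]{gilbarg-trudinger2001}.
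Also $A$ is bounded, so $1 + tA$ is invertible for small $t$.

If $s = t^2$, the denominator in (\ref{curvatures}) is $(1+2t)(1+t^2D)$, and the Gaussian curvature is the constant $-4t/(1+2t)$.
If $s = -t(1+t)$, the denominator is $(1+2t)(1-t^2D)$, and the mean curvature is the constant $-1/(1+2t)$.
Setting these constants equal to $k$ and $-\sqrt{1+k}$, respectively, gives $t = -k/4 + O(k^2)$ in both cases.
Now apply Theorem \ref{main-result} to $\sigma = \gamma_s/t$, with $\epsilon = -k$, $f = t$, and $a = 1/4$.
\end{proof}

These surfaces are incompressible, and by (\ref{null-sum}) they lie in the end for $k$ near zero.
Labourie proved that for $k \in (-1,0)$ an end contains a unique immersed incompressible surface of Gaussian curvature $k$ (\cite[Theorem 1.10]{labourie1992}, as recalled in \cite[Section 5.4]{quinn2020}).
So the first family consists of Labourie's $k$-surfaces, and Theorem \ref{constant-curvature} recovers Quinn's solution of his conjecture.

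\end{document}
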